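\documentstyle[prl,twocolumn,aps]{revtex}
\begin{document}
\title{Nonlinear Aharonov-Bohm transport through a strongly correlated
quantum dot at arbitrary tunneling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We study an $M$-fold degenerate dot level with infinite Coulomb repulsion
in a short interferometer of arbitrary geometry, with no approximation in
the level width $\Gamma$, the bias voltage, or the temperature. A dot with
a complex level is mapped exactly onto a pair of ordinary dots. It follows
that the stationary current and charge are analytic in the level position
$\epsilon$ in a strip of width $\Gamma$, and that
$|\partial\bar n/\partial\epsilon|\le\sin(\pi\bar n)/\Gamma$ arbitrarily far
from equilibrium. We prove that the stationary state exists, is unique, and
is approached exponentially, also at zero temperature. For two probes we
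determine exactly which geometries keep the current even in the flux. In all
others the symmetry is broken at every nonzero bias, except at finitely many
gate voltages.
\end{abstract}

An interferometer with a quantum dot in one arm probes coherence and
correlations in a single measurement \cite{Yac}. In linear response the
outcome is constrained by microreversibility. The two-probe conductance is
even in the flux $\Phi$, which pins the phase of the Aharonov-Bohm
oscillations \cite{Yey}. For independent electrons this remains true at finite
bias. A part of the current which is odd in $\Phi$, as observed in rings
\cite{Let}, is therefore a direct signature of interactions.

Bruder, Fazio, and Schoeller \cite{BFS} expressed the current in an arbitrary
geometry by the Green's functions of the dot. Evaluating these in a
resonant-tunneling approximation, they predicted an odd part for a degenerate
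level with $U=\infty$. The effect has since been obtained from expansions in
the tunneling \cite{Koe}, from mean-field theories \cite{San}, and from
truncated equations of motion \cite{Lim}. None of these methods is controlled
near resonance when bias and temperature are of the order of the level width
or smaller, while Fermi-liquid theory \cite{Ogu} is confined to low energies.
Even the stationary state assumed in all this work has, to our knowledge, been
constructed in the literature only for weak interaction \cite{Fro,Cor}, or for
weak coupling at nonzero temperature \cite{Jak}. Cornean {\it et al.}
\cite{Cor} name the strongly correlated case as an open problem.

In this letter we will treat the $U=\infty$ model of Ref.~\cite{BFS}, for a
short interferometer, without any small parameter. We will first derive an
identity which controls the dynamics at complex gate voltage for all times. It
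yields a universal bound on the charge response, and it allows us to carry
information from a nearly empty dot into the mixed-valence and Kondo regimes.
In this way we will construct the stationary state and find a necessary and
sufficient condition for the breaking of the flux symmetry.

We set $\hbar=k_B=1$. The dot has the states $|0\rangle$ and $|\sigma\rangle$,
$\sigma=1,\dots,M$. We write $X_{ij}=|i\rangle\langle j|$,
$d_\sigma=X_{0\sigma}$, and $n=\sum_\sigma X_{\sigma\sigma}$. The surrounding
conductor may have any number of probes and channels, labeled together by
$\alpha$. As in the applications of Ref.~\cite{BFS} we take it to be short, so
that its scattering matrix $s$ and the tunneling amplitudes are independent of
energy. The incoming fields are
$a_{\alpha\sigma}(t)=(2\pi)^{-1/2}\int dE\,e^{-iEt}a_{\alpha\sigma}(E)$. In the
interaction picture of the leads
\begin{equation}\label{H}
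H=\epsilon n+g\sum_\sigma\left[a^\dagger_\sigma(t)d_\sigma+h.c.\right]\;,
\end{equation}
where $g=\sqrt\Gamma$ and $a_\sigma=\sum_\alpha u_\alpha^*a_{\alpha\sigma}$ with
a unit vector $u$. The level $\epsilon$ is set by the gate and includes the
single-particle shift due to the geometry. The outgoing fields are
\begin{equation}\label{out}
b_{\alpha\sigma}=\sum_\beta s_{\alpha\beta}a_{\beta\sigma}
-igv_\alpha d_\sigma\;,\qquad v=su\;.
\end{equation}
A single electron has the scattering matrix $s-i\Gamma vu^\dagger G_0(E)$ with
$G_0(E)=(E-\epsilon+i\Gamma/2)^{-1}$. Flux reversal transposes this matrix.
Hence $\epsilon$ and $\Gamma$ are even in $\Phi$, whereas $s\to s^T$,
$u\to v^*$, and $v\to u^*$, up to a common phase of $u$ and $v$.

The incoming channels have Fermi distributions $f_\alpha(E)$ with temperature
$T\ge0$ and chemical potentials $\mu_\alpha$. A cutoff is needed at $U=\infty$.
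We impose it on the occupations by setting $f_\alpha=0$ for $E<-D$, where
$-D<\mu_\alpha$. The dot feels the reservoirs only through
$f=\sum_\alpha|u_\alpha|^2f_\alpha$, i.e., through
\begin{equation}\label{F}
\langle a^\dagger_\sigma(t)a_\sigma(0)\rangle=F(t)
=\int{dE\over2\pi}\,f(E)e^{iEt}\;.
\end{equation}
It is prepared at a time $t_0$ in a state uncorrelated with the incoming
fields.

The evolution operator $W(t,t')$ of (\ref{H}) is defined by the It\^o equation
\cite{App,com1}
\begin{equation}\label{W}
{\rm d}W=-\Big[\Lambda n\,{\rm d}t+ig\sum_\sigma
({\rm d}a_\sigma^\dagger\,d_\sigma+d^\dagger_\sigma\,{\rm d}a_\sigma)\Big]W\;,
\end{equation}
where $\Lambda=i\epsilon+\Gamma/2$ and ${\rm d}a_\sigma$ is the integral of
$a_\sigma$ over ${\rm d}t$. The only nonvanishing product of increments is
${\rm d}a_\sigma{\rm d}a_\sigma^\dagger={\rm d}t$. The operator $W(t,t')$ has even
fermion parity and contains only the fields between $t'$ and $t$, so it
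commutes with all other fields. From (\ref{W}) the Heisenberg operators obey
\begin{eqnarray}
\dot d_\sigma&=&-\Lambda d_\sigma-iga_\sigma
-ig\sum_\rho(X_{\rho\sigma}a_\rho-X_{\rho\rho}a_\sigma)\;,\nonumber\\
\dot X_{\rho\sigma}&=&-\Gamma X_{\rho\sigma}
+ig(a^\dagger_\rho d_\sigma-d^\dagger_\rho a_\sigma)\;,\label{eom}
\end{eqnarray}
and for $t'<t''<t$ we have
\begin{equation}\label{ins}
[a_\sigma(t''),W(t,t')]=-ig\,W(t,t'')\,d_\sigma W(t'',t')\;.
\end{equation}
The same formula with $d_\sigma^\dagger$ gives $[W,a_\sigma^\dagger]$. Since $n$ is
bounded, $W$ and $W^{-1}$ are entire functions of $\epsilon$. We continue a
Heisenberg operator to complex $\epsilon$ as $Y(t)=W^{-1}YW$. The obvious bound
on its norm grows exponentially with time. We will now show that no growth
occurs for $|{\rm Im}\,\epsilon|<\Gamma/2$.

Let dot 1 have the level $\epsilon+i\eta$, with $\epsilon$ and $\eta$ real. We
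feed its outgoing field into an auxiliary dot 2 with the level
$\epsilon-i\eta$. Such a cascade \cite{Gar} evolves with ${\cal W}=W_2W_1$.
Dot 1 is not affected, because $W_2$ commutes with its operators. By the
It\^o rule, ${\cal W}$ satisfies an equation like (\ref{W}) with $d_\sigma$
replaced by $L_\sigma=d_{1\sigma}+d_{2\sigma}$ and with the additional term
$-\Gamma\sum_\sigma d_{2\sigma}^\dagger d_{1\sigma}{\rm d}t$. Altogether
$\Lambda n$ is replaced by
$i{\cal H}+{\Gamma\over2}\sum_\sigma L^\dagger_\sigma L_\sigma$, where
\begin{eqnarray}
{\cal H}&=&\epsilon(n_1+n_2)+i\eta Z\nonumber\\
&&+{i\Gamma\over2}\sum_\sigma
(d^\dagger_{1\sigma}d_{2\sigma}-d^\dagger_{2\sigma}d_{1\sigma})\label{casc}
\end{eqnarray}
and $Z=n_1-n_2$. Let $P$ exchange the two dots, with
$Pd_{1\sigma}P=d_{2\sigma}$ and $P|00\rangle=|00\rangle$. Then $P^2=1$,
$PZ=-ZP$, and $P$ commutes with $L_\sigma$ and with the fields.

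At this point $U=\infty$ is essential. The sum in (\ref{casc}) vanishes unless
exactly one dot is occupied, and it is therefore equal to $ZP$. For
$|\eta|<\Gamma/2$ we put $\eta={\Gamma\over2}\tanh2\theta$ and
$\Delta=(\Gamma^2/4-\eta^2)^{1/2}$. The last two terms of (\ref{casc}) become
\begin{equation}\label{sim}
iZ\Big(\eta+{\Gamma\over2}P\Big)=i\Delta ZPe^{2\theta P}
=e^{-\theta P}(i\Delta ZP)\,e^{\theta P}\;.
\end{equation}
All other terms in the equation for ${\cal W}$ commute with $P$. Thus
${\cal W}=e^{-\theta P}{\cal U}e^{\theta P}$, where ${\cal U}$ belongs to a double
dot with tunneling operators $L_\sigma$ and the {\it Hermitian} Hamiltonian
$\epsilon(n_1+n_2)+i\Delta ZP$. Consequently ${\cal U}$ is unitary, and for
every operator $Y$ of dot 1
\begin{eqnarray}
Y(t)&=&e^{-\theta P}\,{\cal U}^\dagger\,e^{\theta P}Ye^{-\theta P}\,
{\cal U}\,e^{\theta P}\;,\label{map}\\
\|Y(t)\|&\le&e^{4|\theta|}\|Y\|
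={\Gamma+2|\eta|\over\Gamma-2|\eta|}\,\|Y\|\;.\label{strip}
\end{eqnarray}

Eqs.~(\ref{map}) and (\ref{strip}) are our first main result. They hold for
every $M$, at all times, and for any state of the reservoirs. If both dots
start empty, the outer factors in (\ref{map}) cancel in expectation values. Up
to a constant, $e^{2\theta P}$ is Yang's $R$ matrix, which underlies the Bethe
ansatz of the model \cite{Yan}. For a real detuning it is unitary, and it has
been used to interchange cascaded two-level atoms \cite{Sta}. Integrable
parallel dots were studied in Ref.~\cite{Kon}. What we exploit is that for an
imaginary detuning the $R$ matrix is positive, so that its square root
restores unitarity.

We apply this first to the charge. In the double dot $\dot P=-2\Delta Z$, so any
time integral of $Z(t)$ has norm at most $1/\Delta$. Take $\eta=0$, and let
$Q=\int n\,dt$ over an interval of length $\tau$ for a single dot. In the
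cascade $\int n_2dt=W_1^\dagger Q_2W_1$, where $Q_2$ is the operator $Q$ of
dot 2 alone. Hence $Q_2$ differs by at most $2/\Gamma$ in norm from
$W_1(\int n_1dt)W_1^\dagger$, which does not act on dot 2. Taking the matrix
element in the empty state of dot 1, we find $\|Q-Q_0\|\le2/\Gamma$, where $Q_0$
contains only the fields of the interval.

The value $\langle Q_0\rangle$ depends neither on the history of the dot nor on
the position of the interval. We cut a long time into such intervals and then
let $\tau$ grow. This shows that the long-time average $\bar n$ exists, is
independent of the initial state, and lies within $2/(\Gamma\tau)$ of
$\langle Q_0\rangle/\tau$. For every initial state we therefore have
\begin{equation}\label{avg}
\Big|{1\over\tau}\int_{t_0}^{t_0+\tau}\!dt\,\langle n(t)\rangle-\bar n\Big|
\le{4\over\Gamma\tau}\;.
\end{equation}

By (\ref{strip}) and Vitali's theorem, the time averages converge to an analytic
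function in the whole strip $|\eta|<\Gamma/2$. Furthermore, the Hermitian part
of $e^{\theta P}n_1e^{-\theta P}$ is $(n_1+n_2+Z\cosh2\theta)/2$, and $Z$ averages
to zero. By (\ref{map}), ${\rm Re}\,\bar n(\epsilon+i\eta)$ is half the mean
charge of the double dot. Thus $\bar n$ maps a strip of width $\Gamma$ into the
strip $0\le{\rm Re}\,\bar n\le1$. Analytic maps do not increase the hyperbolic
metric (Schwarz-Pick lemma). In a strip of width $b$ this metric has the
density $\pi/[b\sin(\pi y/b)]$ at a distance $y$ from the edge. We obtain
\begin{equation}\label{chi}
\left|{\partial\bar n\over\partial\epsilon}\right|\le
{\sin(\pi\bar n)\over\Gamma}
\end{equation}
for any degeneracy, geometry, flux, bias, temperature, and cutoff. For
comparison, a free level ($M=1$) in equilibrium at $T=0$ has branch points on
the edges of the strip. Its maximal slope for large $D$ is $2/(\pi\Gamma)$.

Next we turn to the stationary state itself. Let
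$G^R(t,t')=-i\langle\{d_\sigma(t),d^\dagger_\sigma(t')\}\rangle$ for
$t\ge t'\ge t_0$. We claim that there are positive constants $n_M$, $c_M$,
$C_M$, depending {\it only} on $M$, with the following property. Let
$\epsilon_1$ be any level position with $\bar n(\epsilon_1)\le n_M$ \cite{com2},
and put
\begin{equation}\label{rate}
x=|\epsilon-\epsilon_1|/\Gamma\;,\qquad\gamma=c_M\Gamma e^{-\pi x}\;.
\end{equation}
Then for dot operators $Y_a$, $Y_b$ of unit norm,
${\cal C}=\langle Y_a(t)Y_b(t')\rangle$ has a limit ${\cal C}_{st}$ as
$t_0\to-\infty$. This limit is independent of the initial state, and
\begin{eqnarray}
|{\cal C}-{\cal C}_{st}|&\le&C_M(1+x)^2\,e^{-\gamma(t'-t_0)}\;,\nonumber\\
|G^R(t,t')|&\le&C_M(1+x)^2\,e^{-\gamma(t-t')}\;.\label{relax}
\end{eqnarray}

We prove this first for $\epsilon$ in the interval
$J=[\epsilon_1-\Gamma/2,\epsilon_1+\Gamma/2]$. Choose
\[
m=(M+1)^2-1\;,\quad\nu={1\over128m^4}\;,\quad n_M={\nu\over6(M+1)}\;,
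\]
and $\tau_0=4/(\Gamma n_M)$. On $J$, Eq.~(\ref{chi}) gives
$\bar n\le e^{\pi/2}n_M<5n_M$. By (\ref{avg}), the occupation averaged over a
time $\tau_0$ is at most $6n_M$ for each of the $M+1$ initial states
$|i\rangle$. Summing over $i$, we find one time $\tau\le\tau_0$ at which
$\langle n\rangle\le\nu$ for all of them.

Let $Y=\sum X_{ij}Y_{ij}$, where the $Y_{ij}$ contain only fields later than
$t$. We write
\begin{equation}\label{dec}
Y=Y_{00}+\sum_{ij\ne00}X_{ij}\tilde Y_{ij}\;,\qquad
\tilde Y_{ij}=Y_{ij}-\delta_{ij}Y_{00}\;.
\end{equation}
The $m$ coefficients $\tilde Y_{ij}$ carry the entire dependence on the dot.
Since $Y_{00}$ commutes with $W=W(t,t')$, the coefficients $\tilde Y'_{ij}$ of
$Y'=W^\dagger YW$ follow from those of $Y$ by an $m\times m$ matrix. Its entries
$A$ are the coefficients of the operators $W^\dagger X_{ij}W$. They contain only
fields between $t'$ and $t$, have definite parity, and obey $\|A\|\le2$. The
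matrices of successive intervals multiply.

Now $X_{ij}^\dagger X_{ij}\le n$ for $j\ne0$, and $X_{i0}X_{i0}^\dagger\le n$ for
$i\ne0$. For an interval of length $\tau$, each entry therefore satisfies
$\langle B\rangle\le4\nu$, with $B=A^\dagger A$ in the first case and
$B=AA^\dagger$ in the second.

Different intervals are correlated, and at $T=0$ the function $F$ decays only
like $1/t$. Nevertheless there is a distance $R$, with $\Gamma R$ depending only
on $M$, such that
\begin{equation}\label{prod}
\langle B_1\cdots B_N\rangle\le(8\nu)^N
\end{equation}
for any $N$ intervals of length $\tau$ separated by at least $R$. To show this,
fix a smooth function $\chi(y)$ equal to 1 for $|y|\le1/2$ and to 0 for
$|y|\ge1$, and take $R\ge2\tau_0$. On the union of the intervals $F=F_0+k$.
Here $F_0$ retains the contractions within each interval, and
$k(t)=F(t)[1-\chi(t/R)]$. The Fourier transform $\hat k$ is the difference
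between $f$ and its smoothing on the scale $1/R$. The total variation of $f$ is
at most 2, so $\int dE\,|f(E)-f(E-y)|\le2|y|$ and
\[
\kappa^2\equiv\int{dE\over2\pi}\,|\hat k(E)|\le{{\rm const}\over R}
\]
with a purely numerical constant. Since $k(t-t')$ is a scalar product of two
vectors of norm $\kappa$, Gram's inequality bounds every $r\times r$ determinant
$\det k(t_i-t'_j)$ by $\kappa^{2r}$, as is familiar from fermionic perturbation
theory.

We expand the left-hand side of (\ref{prod}) in $k$ by Wick's theorem
\cite{com1}. The term of order $r$ is $(r!)^{-2}$ times an integral over $2r$
times and a sum over $2r$ spins. Its integrand is such a determinant multiplied
by the $F_0$ average of a $2r$-fold (anti)commutator of $B_1\cdots B_N$ with the
fields. The $F_0$ average factorizes into the true averages over the single
intervals. Each $B$ consists of at most four terms with four factors $W$ or
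$W^\dagger$. By (\ref{ins}), an $l$-fold (anti)commutator of $B$ thus has norm at
most $4(4g)^l$. There are $2M$ kinds of fields. Dropping the constraint that
$a$ and $a^\dagger$ occur equally often, we bound the whole series by
\[
\Big[4\nu+4\sum_{l\ge1}{(8Mg\tau_0\kappa)^l\over l!}\Big]^N\;.
\]
We fix $R$ so large that the sum is at most $\nu$, which proves (\ref{prod}).

Now divide $[t',t]$ into $N=\lfloor(t-t')/(\tau_0+R)\rfloor$ short intervals of
length $\tau$, alternating with $N$ long ones of length at least $R$. Then
$\tilde Y'_{ij}$ is a sum of $m^{2N}$ products, whose factors commute up to
signs. We move the short-interval factors with small
$\langle AA^\dagger\rangle$ to the far left and the other short-interval factors
to the far right. The Cauchy-Schwarz inequality and (\ref{prod}) give, for any
operator $O$ made of fields earlier than $t'$,
\begin{eqnarray}
|\langle O\,\tilde Y'_{ij}\rangle|&\le&
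2\,(2m^2\sqrt{8\nu})^N\|O\|\,\|Y\|\nonumber\\
&=&2^{1-N}\|O\|\,\|Y\|\;.\label{mem}
\end{eqnarray}

For a dot prepared in any state at any time up to $t'$, the expectation value of
$Y$ at time $t$ is
$\langle Y'_{00}\rangle+\sum\langle O_{ij}\tilde Y'_{ij}\rangle$ with
$\|O_{ij}\|\le1$. The first term is independent of the preparation, and the
second is bounded by (\ref{mem}). This covers ${\cal C}$, which is the
expectation value of $W^\dagger(t,t')Y_aW(t,t')Y_b$ at the earlier of its two
times. It also covers $G^R$, because for $Y=d_\sigma$ the term $Y'_{00}$
anticommutes with $d^\dagger_\sigma$ and drops out.

It remains to leave the interval $J$. Let $h(z)$ be either $G^R$ or the
difference of ${\cal C}$ between two preparations, regarded as a function of the
complex level $z$. We have shown that $|h|\le Ce^{-c\Gamma t_1}$ on $J$, with
$C\ge2$ and $c>0$ depending only on $M$. Here $t_1$ is $t-t'$ for $G^R$, and the
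time from the later preparation to $t'$ for ${\cal C}$. In the strip
$|{\rm Im}\,z|\le\ell$ with $2\ell=\Gamma(1+x)/(2+x)$, Eq.~(\ref{strip}) gives
$|h|\le2(3+2x)^2$. Consider
\[
\omega(z)={1\over\pi\ell}\int_Jdy\,
\ln\Big|\coth{\pi(z-y)\over4\ell}\Big|\;.
\]
This function is continuous, nonnegative, harmonic off $J$, and zero on the
edges of the strip. It is at most 1, since integration over the whole real axis
would give $1-|{\rm Im}\,z|/\ell$. The function $\ln|h|+c\Gamma t_1\omega$ is
subharmonic off $J$ and bounded above, so the maximum principle \cite{Ran}
yields
\[
|h(\epsilon)|\le C(3+2x)^2\exp[-c\Gamma t_1\omega(\epsilon)]\;.
\]
Finally $\ln\coth y\ge2e^{-2y}$ implies
$\omega(\epsilon)\ge(4/\pi)e^{-\pi(x+3/2)}$. Thus ${\cal C}$ satisfies the Cauchy
criterion as $t_0\to-\infty$, and (\ref{relax}) follows.

Eq.~(\ref{relax}) is our second main result. It excludes bistability and
persistent oscillations for all $M$, $\Gamma$, $\epsilon$, $\mu_\alpha$, and
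$T\ge0$. Bias, temperature, and cutoff enter the bound only through the position
$\epsilon_1$ of the foot of the Coulomb step, which absorbs the logarithmic
renormalization of the level. For $M=2$ the rate (\ref{rate}) has the same
exponential gate dependence as Haldane's Kondo temperature \cite{Hal}. Our
prefactor $c_M$ is very small, and we do not claim that the exponent is optimal
for $M>2$.

The currents follow from $G^R$. Eq.~(\ref{ins}) gives
$\langle\{d_\sigma(t),a_\sigma^\dagger(t')\}\rangle=gG^R(t,t')$. Let $\psi_\sigma$
be linear in the incoming annihilation operators, and let its contraction with
$a_\sigma$ be (\ref{F}) with $f$ replaced by an integrable function $\lambda$.
Wick's theorem and (\ref{relax}) show that
\begin{equation}\label{wick}
\langle\psi^\dagger_\sigma d_\sigma\rangle\to
g\int{dE\over2\pi}\,\lambda(E)G^R(E)\;,
\end{equation}
where $G^R(E)$ is the Fourier transform of the stationary function. Together
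with (\ref{out}) this proves that all currents converge.

From now on we consider two probes with any number of channels, and put
$eV=\mu_1-\mu_2$ and $w=f_1-f_2$. With the projector $\Pi$ on the channels of
probe 1 we define
\begin{equation}\label{pq}
p=u^\dagger\Pi u\;,\quad q=v^\dagger\Pi v\;,\quad
\zeta=u^\dagger\Pi s^\dagger\Pi v-pq\;.
\end{equation}
Here $p$ is the probability that an electron entering the dot came from probe 1,
and $q$ the probability that an electron leaving it ends up there. They are the
normalized injectivity and emissivity of the mean-field theory \cite{San}. Flux
reversal interchanges $p$ and $q$ and leaves $\zeta$ unchanged. From
$\zeta=u^\dagger\Pi(1-uu^\dagger)s^\dagger\Pi su$ we get
$|\zeta|^2\le p(1-p)q(1-q)$, with equality for one channel per probe.

We insert (\ref{out}) into
$I=e\sum_{\alpha\in1,\sigma}\langle a^\dagger_{\alpha\sigma}a_{\alpha\sigma}
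-b^\dagger_{\alpha\sigma}b_{\alpha\sigma}\rangle$. The cross term is of the form
(\ref{wick}) with $\lambda=qf+\zeta w$. Its part $qf$ cancels the term
$q\Gamma\bar n$, because $\langle\dot n\rangle=0$ in (\ref{eom}). We are left with
\begin{equation}\label{I}
I=I^{(0)}-2eM\Gamma\,{\rm Im}(\zeta K)\;,\quad
K=\int{dE\over2\pi}\,wG^R\;,
\end{equation}
where the current $I^{(0)}$ without the dot is even in $\Phi$. This is the formula
of Ref.~\cite{BFS} with $G^<$ eliminated, as was done for a one-channel ring in
Ref.~\cite{Hof}.

If $\zeta\ne0$ we have $0<p<1$ and may choose $\psi_\sigma(E)=(w/f)a_\sigma(E)$,
so that $\langle\psi^\dagger_\sigma d_\sigma\rangle\to gK$. Since
$f\ge p(1-p)|w|$ and $\int|w|\,dE\le|eV|$, we find
$|\zeta|^2\langle\psi^\dagger_\sigma\psi_\sigma\rangle\le|eV|/8\pi$. By
(\ref{strip}) and Vitali's theorem, $K$ and hence $I$ extend analytically to the
strip $|{\rm Im}\,\epsilon|<\Gamma/2$.

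Differentiating (\ref{map}) at $\eta=0$ expresses $i\Gamma g\,\partial_\epsilon K$
as the long-time limit of
$\langle\psi_\sigma^\dagger(d_{2\sigma}-d_{1\sigma})P\rangle$ in the double dot. We
sum over $\sigma$ and use the Cauchy-Schwarz inequality with
$\sum_\sigma(d_{2\sigma}-d_{1\sigma})^\dagger(d_{2\sigma}-d_{1\sigma})\le2$. This gives
\begin{equation}\label{trans}
\left|{\partial I\over\partial\epsilon}\right|\le
|e|\left({M|eV|\over\pi\Gamma}\right)^{1/2}\;.
\end{equation}
Thus the interference pattern cannot change discontinuously with the gate
voltage, even at $T=0$. Ref.~\cite{BFS} found within its approximation that the
pattern evolves on a temperature-independent scale. Eqs.~(\ref{chi}) and
(\ref{trans}) are exact bounds of this kind.

We are now ready for the flux symmetry. Since $f=f_2+pw$, reversing $\Phi$
affects (\ref{I}) only by changing $p$ into $q$ inside $G^R$. The current is
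therefore even if $p=q$, if $\zeta=0$, or if $M=1$, where $G^R=G_0$. To prove
the converse it suffices, by analyticity, to study $|\epsilon|\to\infty$ with all
other parameters fixed.

We represent the reservoirs by
$a_\alpha(E)=\sqrt{f_\alpha}\,a^{\rm f}_\alpha(E)
+\sqrt{1-f_\alpha}\,a^{\rm e}_\alpha(E)$, with all modes $a^{\rm f}$ filled and all
modes $a^{\rm e}$ empty \cite{Ara}. We project (\ref{eom}) from both sides on the
subspace in which the modes $a^{\rm e}$ are empty. As $a$ stands on the right and
$a^\dagger$ on the left, the projected operators obey the same equations with
$a^{\rm e}$ omitted. All moments of $f$ are finite, so the fields $a_\sigma(t)$ and
their time derivatives are now {\it bounded} operators. With
${\cal G}\phi(t)=-ig\int_{-\infty}^tdt'\,e^{-\Lambda(t-t')}\phi(t')$ we define
\begin{equation}\label{xi}
\xi_\sigma={\cal G}a_\sigma\;,\quad
\xi'_\sigma={\cal G}\sum_\rho\xi^\dagger_\rho
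(\xi_\sigma a_\rho-\xi_\rho a_\sigma)\;.
\end{equation}
The ansatz $d_\sigma=\xi_\sigma+\xi'_\sigma$,
$X_{\rho\sigma}=\xi^\dagger_\rho\xi_\sigma$ solves the first of Eqs.~(\ref{eom})
exactly. In the second it leaves the remainder
$r_{\rho\sigma}=ig(a_\rho^\dagger\xi'_\sigma-\xi_\rho^{\prime\dagger}a_\sigma)$.
Integration by parts gives $\xi_\sigma=-ga_\sigma/\epsilon+O(\epsilon^{-2})$ and
\[
\xi'_\sigma={2g^3\over\epsilon^3}\sum_\rho a^\dagger_\rho a_\rho a_\sigma
+O(\epsilon^{-4})
\]
in norm. The leading terms cancel in $r$, so that $r=O(\epsilon^{-4})$.

Let $\delta d$ and $\delta X$ be the errors of the ansatz, and let $|\cdot|$ denote
the upper limit of the norm for $t\to\infty$, maximized over spin indices. These
limits are finite. Integrating the first of Eqs.~(\ref{eom}) by parts and the
second directly, we find
\begin{eqnarray*}
|\delta d|&\le&C'(|\delta X|+|\delta\dot X|)/|\epsilon|\;,\\
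|\delta X|+|\delta\dot X|&\le&C'(|\delta d|+|r|)\;,
\end{eqnarray*}
with $C'$ independent of $\epsilon$. For large $|\epsilon|$ this implies
\begin{equation}\label{err}
|\delta d|=O(\epsilon^{-5})\;,\quad|\delta X|=O(\epsilon^{-4})\;,\quad
\bar n=O(\epsilon^{-2})\;.
\end{equation}

We can thus compute $gK$ from
$\langle\psi_\sigma^\dagger(\xi_\sigma+\xi'_\sigma)\rangle$ by Wick's theorem. In
Fourier space ${\cal G}$ is multiplication by $gG_0$, and the term $\rho=\sigma$ of
(\ref{xi}) vanishes. Up to $O(\epsilon^{-5})$ we obtain
\begin{eqnarray}
K&=&\int{dE\over2\pi}\,w(E)G_0(E)\Big\{1-(M-1)\Gamma\nonumber\\
&&\times\int{dE'\over2\pi}f(E')G_0^*(E')[G_0(E)+G_0(E')]\Big\}\;.\label{K}
\end{eqnarray}
The product of Green's functions in the second term has the expansion
$-2\epsilon^{-3}[1+(3E+3E'+i\Gamma)/2\epsilon+\dots]$. With $w_0=\int w\,dE$ and
$\bar E=\int Ew\,dE/w_0$ we arrive at
\begin{eqnarray}
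&&I(\Phi)-I(-\Phi)=-{eM(M-1)\Gamma^2w_0^2\over\pi^2\epsilon^3}\,(p-q)
\nonumber\\
&&\qquad\times{\rm Im}\Big[\zeta\Big(1+{3\bar E+i\Gamma/2\over\epsilon}\Big)\Big]
+O(\epsilon^{-5})\;.\label{odd}
\end{eqnarray}

For $V\ne0$ we have $w_0\ne0$. Suppose that
\begin{equation}\label{crit}
(M-1)\,(p-q)\,\zeta\ne0\;.
\end{equation}
Then (\ref{odd}) is nonzero at order $\epsilon^{-3}$ if ${\rm Im}\,\zeta\ne0$, and
at order $\epsilon^{-4}$ otherwise. The real zeros of $I(\Phi)-I(-\Phi)$ therefore
lie in a bounded interval, and by analyticity they are finite in number. This
gives our third main result. Fix $\Phi$, $\Gamma$, $T\ge0$, and $V\ne0$.
{\it If (\ref{crit}) fails, $I(\Phi)=I(-\Phi)$ at every gate voltage. If it holds,
$I(\Phi)\ne I(-\Phi)$ at all but finitely many gate voltages.}

As an example we take the mirror-symmetric one-channel ring of Ref.~\cite{BFS}.
There $q=1-p$, so that $|\zeta|=[1-(p-q)^2]/4$. In terms of the rates
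$A_{\alpha\alpha}$ given in that work, $p-q=(A_{11}-A_{22})/(A_{11}+A_{22})$. For
its perfectly transmitting reference arm this is
$-2\sin\varphi/(3+\cos\varphi)$, where $\varphi=2\pi\Phi/\Phi_0$ and $\Phi_0$ is the
flux quantum. In particular $|\zeta|\ge1/8$. For a small transmission amplitude
$t$ one has $p-q=-{1\over2}|t|\sin\varphi$. In both cases (\ref{crit}) holds for
$M\ge2$ unless $\varphi$ is a multiple of $\pi$. The predicted asymmetry is thus a
property of the exact current, in the Kondo and mixed-valence regimes as well as
at high temperature.

Finally we comment on the range of these results. They require $U=\infty$ and
energy-independent scattering, so that finite charging energies and long arms
are not covered. The bounds (\ref{strip}), (\ref{chi}), (\ref{relax}), and
(\ref{trans}) are uniform in the cutoff. The criterion (\ref{crit}) holds for
every finite $D$, but the exceptional gate voltages may depend on $D$.
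Eq.~(\ref{odd}) applies to levels far beyond the cutoff and serves only to show
that an analytic function does not vanish identically. It does not give the size
of the asymmetry near resonance, for which we have no closed expression.

In conclusion, an imaginary part of the level of an infinitely repulsive dot can
be traded for a second dot. This gives control of nonlinear transport at any
tunneling strength, degeneracy, bias, and temperature. The stationary state
exists and is unique, and its dependence on the gate voltage is analytic, with
bounds set by $\Gamma$. Whether a two-probe interferometer retains its flux
symmetry at finite bias is decided by the degeneracy and by the single-particle
quantities $p-q$ and $\zeta$.

\begin{references}
\bibitem{com1}
Since $f$ is integrable, the incoming state on a finite time interval is a density
matrix in Fock space. Operator norms may thus be taken in Fock space, and normal
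order refers to the empty band. By (\protect\ref{ins}), the normal-ordered kernels
of order $l$ of our operators are bounded by const$^l$. With Gram's inequality,
all Wick expansions used here converge absolutely at finite times.
\bibitem{com2}
Such a position exists by Eq.~(\protect\ref{err}). The derivation of that equation
holds for any number of probes and does not use (\protect\ref{relax}).
\end{references}

\end{document}
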